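\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}

\title{\bfseries A short construction of segregated solutions for\\ Schr\"odinger systems with sublinear coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo and Zhang that the system
\[
-\Delta u+K_1u=\mu u^{p-1}+\beta\partial_1G(u,v),\qquad
-\Delta v+K_2v=\nu v^{p-1}+\beta\partial_2G(u,v)\quad\text{in }\R^N
\]
has infinitely many nonnegative, non-radial, segregated solutions. Here the potentials are radial, $\beta<0$, and the coupling may be sublinear. We cap the coupling by a fixed, exponentially small function. Each equation becomes a scalar problem with a tiny forcing term, and one application of Schauder's theorem solves both. The maximum principle then shows that the cap is inactive. The coupling is never smoothed or linearized. We also correct the location of the circles of concentration and recover the dead cores of the solutions.
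\end{abstract}

\section{Introduction}

\subsection{Backgrounds and problems}

Standing waves of two coupled nonlinear Schr\"odinger equations, as they occur in optics and in binary condensates, lead to systems of the form
\begin{equation}\label{sys}
\left\{\begin{aligned}
-\Delta u+K_1(x)u&=\mu|u|^{p-2}u+\beta\partial_1G(u,v),\\
-\Delta v+K_2(x)v&=\nu|v|^{p-2}v+\beta\partial_2G(u,v),
\end{aligned}\right.\qquad x\in\R^N .
\end{equation}
Here $N\ge2$, $\mu,\nu>0$ and $2<p<2^*$, where $2^*=2N/(N-2)$ for $N\geq3$ and $2^*=\infty$ for $N=2$. The model coupling is $G=|u|^{1+\sigma_1}|v|^{1+\sigma_2}$ with $\sigma_1,\sigma_2>0$. A solution is called segregated when its two components concentrate at different places.

For a single equation, Wei and Yan \cite{WY} found solutions with many bumps at the vertices of a large regular polygon. Peng and Wang \cite{PW} obtained segregated solutions of this kind for the cubic system. When $\sigma_1<1$, an error of size $t$ in $u$ near a bump of $v$ produces a term of size $t^{\sigma_1}\gg t$, and the usual contraction argument fails.

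Guo and Zhang \cite{GZ} treated this case. They smooth $G$, minimize the energy outside the bumps, and compare the minimizers for different inner data. They then run a contraction on a metric space of such minimizers, prove that the fixed point depends differentiably on the radii, and remove the smoothing. Exterior minimization is also the basis of the later papers \cite{GGZ1,GZ2,GGZ2} on critical systems. For a critical system with small $|\beta|$, Ceresa Dussel, Medina and Pistoia \cite{CMP} use instead a convex minimization followed by a degree argument.

Our proof needs none of these constructions. The bumps of $u$ and those of $v$ lie at distance of order $\ell\ln\ell$ from each other, where $\ell$ is the number of bumps of $u$. The coupling should therefore be smaller than $e^{-\ell}$, and we impose this bound by truncation. The scalar construction withstands every forcing smaller than a suitable negative power of $\ell$. So continuity of the coupling is enough to solve the truncated system, and its sign allows us to remove the truncation afterwards.

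Truncating a nonlinearity and recovering the equation by comparison is the penalization idea of del Pino and Felmer \cite{DF}. The scalar reduction follows \cite{WY}, and we prove all that we need of it.

\subsection{Main results}

We work under the hypotheses of \cite{GZ}.
\begin{itemize}
\item[(K)] $K_1,K_2\ge1$ are bounded and radial. For some $a_1,a_2,\theta>0$ and $m>1$,
\[K_i(x)=1+a_i|x|^{-m}+O(|x|^{-m-\theta})\quad\text{as }|x|\to\infty.\]
\item[(G1)] $G\in C^1(\R^2)$ is even in each variable and vanishes on both axes.
\item[(G2)] $\partial_iG$ is nondecreasing in $s_i$ and of class $C^1$ on $\{s_i\ne0\}$, for $i=1,2$.
\item[(G3)] For some $\sigma\in(0,1)$ and all $i,j$, $|s_is_j\partial_{ij}G|=o(|s_1s_2|^{1+\sigma})$ as $s_1s_2\to0$.
\end{itemize}

\begin{thm}\label{thm1}
Assume {\rm(K)}, {\rm(G1)--(G3)} and $\beta<0$. Then \eqref{sys} has a sequence of nonnegative, non-radial, segregated solutions whose energies tend to infinity.
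\end{thm}

To describe the solutions, let $W\in H^1(\R^N)$ be the positive radial solution of $-\Delta W+W=W^{p-1}$. Put
\begin{gather*}
x^j=r\Big(\cos\tfrac{2(j-1)\pi}{\ell},\sin\tfrac{2(j-1)\pi}{\ell},0\Big),\qquad
y^j=\rho\Big(\cos\tfrac{(j-1)\pi}{\ell},\sin\tfrac{(j-1)\pi}{\ell},0\Big),\\
U_r=\mu^{\frac1{2-p}}\sum_{j=1}^{\ell}W(\cdot-x^j),\qquad
V_\rho=\nu^{\frac1{2-p}}\sum_{j=1}^{2\ell}W(\cdot-y^j).
\end{gather*}
Let $H_s$ consist of the functions in $H^1(\R^N)$ that are even in $x_2,\dots,x_N$ and invariant under rotation by $2\pi/\ell$ in the $(x_1,x_2)$-plane. Set
\begin{gather}
b_i(k)=m\ln k+\Big(m-\frac{N-3}2\Big)\ln\ln k+c_i,\label{b}\\
\D_1=\Big\{r:\Big|\frac{2\pi r}{\ell}-b_1(\ell)\Big|\le\frac12\Big\},\qquad
\D_2=\Big\{\rho:\Big|\frac{\pi\rho}{\ell}-b_2(2\ell)\Big|\le\frac12\Big\}.\notag
\end{gather}
The constant $c_i$ depends only on $N,p,m,a_i$ and is fixed in the proof of Proposition~\ref{pro:red}. Finally, let $\tau=\frac1{10}\min\{1,p-2,\theta\}$. Theorem~\ref{thm1} follows from the next statement.

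\begin{thm}\label{thm2}
Under the hypotheses of Theorem~\ref{thm1}, for every large $\ell$ the system \eqref{sys} has a nonnegative solution
\[
u_\ell=U_{r_\ell}+\varphi_\ell,\qquad v_\ell=V_{\rho_\ell}+\psi_\ell,
\]
with $r_\ell\in\D_1$, $\rho_\ell\in\D_2$ and $\varphi_\ell,\psi_\ell\in H_s$. The norms of $\varphi_\ell$ and $\psi_\ell$ in $H^1(\R^N)$ and in $L^\infty(\R^N)$ are $O(\ell^{\frac{1-m}2-\tau})$, and so tend to zero.
\end{thm}

\begin{remark}\label{rem:window}
This is \cite[Theorem 1.2]{GZ} with one correction. The intervals printed there are slightly longer than ours and are centred at $2\pi r/\ell=\pi\rho/\ell=m\ln\ell$, without the term in $\ln\ln\ell$. Such a term already appears in the critical point computed in \cite[Section 5.1]{GZ}. Appendix~\ref{app} shows that the statement is false in general without it.
\end{remark}

\begin{remark}
The points $y^j$ form two orbits under the symmetries of $H_s$. The second equation therefore has an additional almost neutral mode, in which the bumps move alternately inwards and outwards. The parameter $\rho$ does not control this mode. It is not treated in \cite{GZ}, where the two descriptions of the space $E_\rho$ in Section~2 have codimensions one and two. We handle it in Lemma~\ref{lem:alt}. For related studies of the small eigenvalues of a ring of bumps, see \cite{DWY,GMPY}.
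\end{remark}

The dead cores found in \cite[Theorem 1.5]{GZ} can also be recovered, with an arbitrary constant in their radius. See \cite{TVY} for this phenomenon in other competitive systems. The additional hypothesis is:
\begin{itemize}
\item[(G4)] For some $\sigma'\in(0,1)$ and $i=1,2$, $\displaystyle\liminf_{s_1s_2\to0}s_i\partial_iG(s_1,s_2)/|s_1s_2|^{1+\sigma'}>0$.
\end{itemize}

\begin{thm}\label{thm3}
Assume also {\rm(G4)}, and fix $A>0$. For large $\ell$, the solution of Theorem~\ref{thm2} satisfies $u_\ell=0$ in $\bigcup_jB_{A\ln\ell}(y^j)$ and $v_\ell=0$ in $\bigcup_jB_{A\ln\ell}(x^j)$. If $N=2$, then $u_\ell=0$ for $|x|\ge\rho_\ell-A\ln\ell$ and $v_\ell=0$ for $|x|\le r_\ell+A\ln\ell$.
\end{thm}

\subsection{Organization}

Section~\ref{sec2} introduces the truncation and the estimates for one ring of bumps. Section~\ref{sec3} carries out the reduction for a single equation. The coupling is dealt with in Section~\ref{sec4}, where the theorems are proved. The appendix only justifies Remark~\ref{rem:window}.

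\section{Preliminaries}\label{sec2}

The letters $C,c$ denote positive constants independent of the number of bumps and of the radii. We use the following classical facts \cite{GNN,Kw,NT}.
\begin{itemize}
\item $W$ is smooth and radially decreasing. As $|x|\to\infty$, $|x|^{(N-1)/2}e^{|x|}W$ has a positive limit and $W'/W\to-1$.
\item The $H^1$ solutions of $-\Delta\xi+\xi=(p-1)W^{p-2}\xi$ are the linear combinations of $\partial_1W,\dots,\partial_NW$.
\end{itemize}
In particular $|\nabla W|+|D^2W|\le CW\le Ce^{-|x|}$ and $W\in H^3$. The function
\[
\Psi(y)=\int W^{p-1}(x)\,W(x+y)\,dx
\]
is radial, and we also write it as $\Psi(|y|)$. Since $p-1>1$, dominated convergence gives, for some $\gamma>0$,
\begin{equation}\label{Psi}
\Psi(d)\sim-\Psi'(d)\sim\gamma\,d^{-\frac{N-1}2}e^{-d}\quad(d\to\infty),\qquad
\Psi(y)+|D^2\Psi(y)|\le Ce^{-|y|}.
\end{equation}

\subsection{Modifications}

Write $u=\mu^{1/(2-p)}u_1$ and $v=\nu^{1/(2-p)}u_2$. For nonnegative functions, \eqref{sys} becomes
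\begin{equation}\label{sys2}
-\Delta u_i+K_iu_i=u_i^{p-1}-g_i(u_1,u_2),\qquad i=1,2,
\end{equation}
where $g_i$ is a positive multiple of $\partial_iG$ with rescaled arguments. To solve \eqref{sys2} we use only that
\begin{equation}\label{g}
g_i\text{ is continuous and }\ 0\le g_i(s,t)\le C(st)^\sigma\ \text{ on bounded subsets of }[0,\infty)^2 .
\end{equation}
To check \eqref{g}, note that $\nabla G=0$ on the axes by (G1), so $g_i\ge0$ by (G2). When $s,t>0$ and $st$ is small, (G3) gives
\[
\partial_1G(s,t)=\int_0^t\partial_{21}G(s,t')\,dt'\le s^\sigma t^{1+\sigma},
\]
and similarly for $\partial_2G$. On the rest of a bounded set the bound follows from continuity.

Put $M=W(0)+1$ and define
\begin{gather*}
f(s)=(p-1)\int_0^s\min\{t_+,M\}^{p-2}\,dt,\\
h_i(x,s,t)=\min\{g_i(s_+,t_+),\varepsilon(x)\},\qquad \varepsilon(x)=e^{-\ell-\sigma|x|/24}.
\end{gather*}
We shall solve the modified system
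\begin{equation}\label{mod}
-\Delta u_i+K_iu_i=f(u_i)-h_i(x,u_1,u_2),\qquad i=1,2.
\end{equation}
The function $f$ is Lipschitz and equals $s_+^{p-1}$ for $s\le M$. With $\kappa=\min\{1,p-2\}$ we have, for all $t\in\R$,
\begin{equation}\label{f}
\begin{aligned}
|f'(s+t)-f'(s)|&\le C|t|^\kappa&&(s\in\R),\\
s\,|f'(s+t)-f'(s)|&\le Cs^\kappa|t|&&(0<s\le M).
\end{aligned}
\end{equation}
The second inequality follows from the first if $|t|\ge s/2$. If $|t|<s/2$, use that $f'$ has Lipschitz constant $Cs^{p-3}$ on $[s/2,3s/2]$.

\subsection{Basic estimates}

From here to the end of Section~\ref{sec3} we consider one equation, and write $K,a,b$ for $K_i,a_i,b_i$. Give $H^1(\R^N)$ the inner product $\langle\xi,\eta\rangle=\int\nabla\xi\cdot\nabla\eta+K\xi\eta$, with norm $\|\cdot\|$, and set
\[
I(u)=\frac12\|u\|^2-\int F(u),\qquad F(s)=\int_0^sf .
\]
We regard $I'(u)$ as a vector and $I''(u)$ as a self-adjoint operator. Since $2+\kappa<2^*$, \eqref{f} and the H\"older and Sobolev inequalities show that $I\in C^2$ and
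\begin{equation}\label{holder}
\|I''(u)\|\le C,\qquad\|I''(u)-I''(w)\|\le C\|u-w\|^\kappa .
\end{equation}

Let $k$ be a large integer and let $r\in\D=\{r:|2\pi r/k-b(k)|\le\frac12\}$. For $1\le j\le k$ put
\begin{gather*}
\omega_j=\Big(\cos\tfrac{2(j-1)\pi}k,\sin\tfrac{2(j-1)\pi}k,0\Big),\qquad x^j=r\omega_j,\qquad W_j=W(\cdot-x^j),\\
U=\sum_jW_j,\qquad S=U-W_1,\qquad Z_j=-\omega_j\cdot\nabla W_j,\qquad Z^\pm=\sum_j(\pm1)^{j-1}Z_j .
\end{gather*}
Let $H^\pm$ be the space of $H^1$ functions that are even in $x_2,\dots,x_N$ and are multiplied by $\pm1$ under rotation by $2\pi/k$. The minus sign is used only for even $k$. Then $U\in H^+$, $Z^\pm\in H^\pm$ and $Z^+=\partial_rU$. For $u\in H^+$ we have $I'(u)\in H^+$, and $I''(u)$ preserves $H^\pm$. Moreover,
\begin{equation}\label{Hs}
H_s=H^+\ \text{ if }k=\ell,\qquad H_s=H^+\oplus H^-\ \text{ (orthogonally) if }k=2\ell .
\end{equation}

Let $\varrho(x)=\min_j|x-x^j|$, and let $\Omega$ be the sector in which $\varrho(x)=|x-x^1|$. The integral over $\R^N$ of a function invariant under rotation by $2\pi/k$ is $k$ times its integral over $\Omega$. Finally, put
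\[
d=|x^2-x^1|=\frac{2\pi r}k+o(1),\qquad \bar K=1+ar^{-m},\qquad \delta=k^{-\frac m2-\tau},\qquad \Theta=\delta e^{-\kappa\varrho/8}.
\]
Then $e^{-d}=k^{-m+o(1)}$ and $\|\Theta\|_{L^2}\le C\sqrt k\,\delta\to0$. If $x^j$ is $n\le k/2$ steps from $x^1$ along the polygon, then $|x^j-x^1|=2r\sin(\pi n/k)\ge2nd/\pi$. Hence, for fixed $s>0$,
\begin{equation}\label{far}
\sum_{j\ne1,2,k}e^{-s|x^j-x^1|}\le Ce^{-4sd/\pi}.
\end{equation}
For $s=1$ the right side is $O(\delta^2)$.

\begin{lem}\label{lem:point}
In $\Omega$ we have
\begin{equation}\label{S}
U\le Ce^{-\varrho/2},\qquad S\le Ce^{-d/4}e^{-\varrho/2},\qquad U^\kappa S^2\le US^{1+\kappa}\le C\Theta^2 .
\end{equation}
In particular $U\le W(0)+o(1)<M$, and $U^\kappa S\le C\Theta$ in $\Omega$. In all of $\R^N$, and for every $t\in\R$,
\begin{gather}
|K-\bar K|\le C\delta^2(1+|x-x^1|)^{m+1},\label{K}\\
\sum_jW_j\big(|K-1|+r^{-m}+|f'(U+t)-f'(W_j)|\big)\le C(\Theta+|t|).\label{master}
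\end{gather}
\end{lem}

\begin{proof}
In $\Omega$ we have both $|x-x^j|\ge\varrho$ and $|x-x^j|\ge|x^j-x^1|-\varrho$. Take the convex combination with weights $1-s$ and $s$, and use \eqref{far}. This gives
\[
S\le C_se^{-sd}e^{(2s-1)\varrho},\qquad 0<s\le1 .
\]
The choice $s=1/4$ proves the first two bounds in \eqref{S}. The choices $s=\kappa/8$ and $s=(1+\kappa/4)/(1+\kappa)$ give
\[
U\le Ce^{-(1-\kappa/4)\varrho},\qquad S^{1+\kappa}\le Ce^{-(1+\kappa/4)d}e^{(1-\kappa/2)\varrho}.
\]
Since $e^{-(1+\kappa/4)d}\le\delta^2$ and $S\le U$, the third bound follows.

For $|x-x^1|\le r/2$, (K) gives $|K-\bar K|\le Cr^{-m-\theta}+Cr^{-m-1}|x-x^1|$. Elsewhere the right side of \eqref{K} is bounded below, while $K$ is bounded. This proves \eqref{K}.

It suffices to prove \eqref{master} in $\Omega$. There $(|K-1|+r^{-m})U\le C\Theta$ by \eqref{S} and \eqref{K}. By \eqref{f},
\begin{gather*}
U|f'(U+t)-f'(U)|\le C|t|,\qquad W_1|f'(U)-f'(W_1)|\le CU^\kappa S,\\
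\sum_{j\ge2}W_j|f'(U)-f'(W_j)|\le CU^\kappa S .
\end{gather*}
Adding these bounds gives \eqref{master}.
\end{proof}

Since $(p-1)f(s)=sf'(s)$ for $s\le M$, we have
\begin{align*}
-\Delta U+KU-f(U)&=\sum_jW_j\Big(K-1+\frac{f'(W_j)-f'(U)}{p-1}\Big),\\
\big(-\Delta+K-f'(U+\phi)\big)Z_j&=\big(K-1+f'(W_j)-f'(U+\phi)\big)Z_j .
\end{align*}
So \eqref{master} yields, for $\phi\in H^1$,
\begin{equation}\label{err}
\begin{gathered}
|-\Delta U+KU-f(U)|\le C\delta,\qquad \|I'(U)\|\le C\sqrt k\,\delta,\\
\|I''(U+\phi)Z^\pm\|\le C(\sqrt k\,\delta+\|\phi\|).
\end{gathered}
\end{equation}
In $\Omega$ we have $|Z^\pm-Z_1|+|\nabla(Z^\pm-Z_1)|\le CS$, and so
\begin{equation}\label{Z}
\|Z^\pm\|^2=k\big(\|\partial_1W\|_{H^1}^2+o(1)\big).
\end{equation}

\begin{lem}\label{lem:energy}
With $A_0=(\frac12-\frac1p)\int W^p$ and $A_1=\frac a2\int W^2$,
\[
I(U)=k\big(A_0+A_1r^{-m}-\Psi(d)+O(\delta^2)\big).
\]
\end{lem}

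\begin{proof}
The equation for $W$ gives
\[
\frac{I(U)}k=\frac12\int_\Omega(K-1)U^2+\int_\Omega\Big(\frac12U\sum_jf(W_j)-\frac1pU^p\Big).
\]
By \eqref{S} and \eqref{K}, the first term is $A_1r^{-m}+O(r^{-m}e^{-d/4}+\delta^2)=A_1r^{-m}+O(\delta^2)$.

We have $\sum_{j\ge2}f(W_j)\le CS^{1+\kappa}$ and $\frac1pU^p=\frac1pW_1^p+f(W_1)S+O(U^\kappa S^2)$. Hence the second integrand equals
\[
\Big(\frac12-\frac1p\Big)W_1^p-\frac12f(W_1)S+O(\Theta^2).
\]
The two explicit terms may be integrated over $\R^N$ instead of $\Omega$, because
\[
\int_{\R^N\setminus\Omega}f(W_1)U=\int_\Omega U\sum_{j\ge2}f(W_j)=O(\delta^2).
\]
Finally, $\int f(W_1)S=\sum_{j\ge2}\Psi(x^j-x^1)=2\Psi(d)+O(\delta^2)$ by \eqref{Psi} and \eqref{far}.
\end{proof}

\begin{lem}\label{lem:lin}
For large $k$, $\|I''(U)\xi\|\ge c\|\xi\|$ whenever $\xi\in H^\pm$ and $\xi\perp Z^\pm$.
\end{lem}

\begin{proof}
Otherwise, along a sequence $k\to\infty$, there are such $\xi$ with $\|\xi\|^2=k$ and $\|I''(U)\xi\|=o(\sqrt k)$. By symmetry, the norm of $\xi$ taken over $\Omega$ is $1$, and that of $I''(U)\xi$ tends to $0$.

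The sets $\Omega-x^1$ exhaust $\R^N$. So a subsequence of $\xi(\cdot+x^1)$ converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to an $H^1$ solution $\xi_\infty$ of $-\Delta\xi_\infty+\xi_\infty=f'(W)\xi_\infty$. It is even in $x_2,\dots,x_N$, so it is a multiple of $\partial_1W$. By \eqref{S},
\[
0=k^{-1}\langle\xi,Z^\pm\rangle\to-\langle\xi_\infty,\partial_1W\rangle_{H^1}.
\]
Thus $\xi_\infty=0$, and \eqref{S} gives $\int_\Omega f'(U)\xi^2\to0$. Then $k^{-1}\langle I''(U)\xi,\xi\rangle\to1$, a contradiction.
\end{proof}

\section{Reduction}\label{sec3}

Write $Z=Z^+$, and let $P$ be the orthogonal projection onto $Z^\perp$. We construct a curve of almost exact solutions of the scalar equation along which the remaining error changes sign. We then bound the inverse of the linearization along this curve by a power of $k$.

\begin{pro}\label{pro:red}
For a suitable constant $c_i$ in \eqref{b} and all large $k$, there are an interval $J=[r^-,r^+]\subset\D$ and continuous maps $r\mapsto w_r=U+\phi_r\in H^+$ and $r\mapsto\lambda(r)\in\R$ on $J$ such that
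\[
I'(w_r)=\lambda(r)Z,\qquad \|\phi_r\|\le C\sqrt k\,\delta,\qquad |\lambda(r)|\le k^{-m-2},\qquad \lambda(r^\mp)=\pm k^{-m-2}.
\]
Moreover, $\|PI''(w_r)\xi\|\ge c\|\xi\|$ for $\xi\in H^+\cap Z^\perp$.
\end{pro}

\begin{proof}
For $\xi\in H^+\cap Z^\perp$, \eqref{err} and \eqref{Z} give
\[
\|(1-P)I''(U)\xi\|=|\langle\xi,I''(U)Z\rangle|/\|Z\|\le C\delta\|\xi\|.
\]
By Lemma~\ref{lem:lin}, the self-adjoint operator $PI''(U)$ on $H^+\cap Z^\perp$ therefore has a uniformly bounded inverse. By \eqref{holder}, so does $PI''(U+\phi)$ for small $\phi\in H^+$.

Consider the map $\phi\mapsto\phi-(PI''(U))^{-1}PI'(U+\phi)$ on $H^+\cap Z^\perp$. Its value at $0$ has norm at most $C_0\sqrt k\,\delta$, and its derivative is $O(\|\phi\|^\kappa)$. So it has a unique fixed point $\phi_r$ in the ball of radius $3C_0\sqrt k\,\delta$, and this point is interior. Thus $I'(U+\phi_r)=\lambda(r)Z$ for some $\lambda(r)$. The implicit function theorem, applied to
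\[
(\phi,\lambda,r)\mapsto\big(I'(U+\phi)-\lambda Z,\ \langle\phi,Z\rangle\big),
\]
shows that $\phi_r$ and $\lambda(r)$ are $C^1$ on $\D$.

Let $\mathcal F(r)=I(w_r)$. Differentiate $\langle\phi_r,Z\rangle=0$ and use $\|\partial_rZ\|\le Ck$ and \eqref{Z}. We get
\begin{equation}\label{Fprime}
\mathcal F'(r)=\lambda(r)\big(\|Z\|^2-\langle\partial_rZ,\phi_r\rangle\big)=\lambda(r)\,k\big(\|\partial_1W\|_{H^1}^2+o(1)\big).
\end{equation}
Also $\mathcal F(r)=I(U)+O(k\delta^2)$ by \eqref{holder} and \eqref{err}.

Write $r=\frac k{2\pi}(b(k)+t)$ with $|t|\le\frac12$, and let $r_0$ correspond to $t=0$. Put $\alpha=mA_1r_0^{-m}/b(k)$. Then
\[
A_1r^{-m}=A_1r_0^{-m}-\alpha(t+o(1)),\qquad \Psi(d)=\Psi(b(k))(e^{-t}+o(1)).
\]
By \eqref{b} and \eqref{Psi}, both $\alpha$ and $e^{c_i}\Psi(b(k))$ are asymptotic to positive multiples of $k^{-m}(\ln k)^{-m-1}$, and the multiples do not depend on $c_i$. We fix $c_i$ so that $\Psi(b(k))\sim\alpha$. Since $\delta^2=o(\alpha)$, Lemma~\ref{lem:energy} gives, uniformly in $t$,
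\[
\mathcal F(r)=k(A_0+A_1r_0^{-m})+k\alpha\big(-t-e^{-t}+o(1)\big).
\]
The function $-t-e^{-t}$ has a strict maximum at $0$. By the mean value theorem there are $r'<r''$ in $\D$ with $\mathcal F'(r')\ge c\alpha$ and $\mathcal F'(r'')\le-c\alpha$. By \eqref{Fprime}, $\lambda(r')>k^{-m-2}$ and $\lambda(r'')<-k^{-m-2}$. Let $r^+$ be the first point after $r'$ at which $\lambda=-k^{-m-2}$. Let $r^-$ be the last point before $r^+$ at which $\lambda=k^{-m-2}$.
\end{proof}

\begin{lem}\label{lem:alt}
Let $k$ be large and even, let $r\in J$, and put $L=I''(w_r)$. Then $\|\xi\|\le k^{m+1}\|L\xi\|$ for all $\xi\in H^-$.
\end{lem}

\begin{proof}
Write $w=w_r$ and $\phi=\phi_r$. We first show that
\begin{equation}\label{q}
k^{-1}\langle LZ^-,Z^-\rangle=-2\Big(1+\cos\frac{2\pi}k\Big)\frac{\Psi'(d)}d+O(\delta^2).
\end{equation}

\emph{Step 1: translation invariance.} Put
\[
R_j=\big(-\Delta+\bar K-f'(w)\big)Z_j=\big(\bar K-1+f'(W_j)-f'(w)\big)Z_j .
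\]
By \eqref{master}, $\|\sum_j|R_j|\|_{L^2}\le C\sqrt k\,\delta$. Hence, by symmetry,
\[
\int R_1\,\partial_1\phi=\frac1k\sum_j\int R_j\,\omega_j\cdot\nabla\phi=O(\delta^2).
\]
Integration by parts, \eqref{K} and the bound $\|I'(w)\|\le Ck^{-m-3/2}$ give
\[
\int R_1\,\partial_1w=-\langle I'(w),\partial_1Z_1\rangle+\int(K-\bar K)\,w\,\partial_1Z_1=O(\delta^2).
\]
So $\int R_1\partial_1U=O(\delta^2)$. By symmetry and \eqref{K}, the left side of \eqref{q} equals $\langle LZ_1,Z^-\rangle=\int R_1Z^-+O(\delta^2)$. Adding $\partial_1U$ to $Z^-$ cancels the first bump, and we obtain
\begin{equation}\label{q2}
k^{-1}\langle LZ^-,Z^-\rangle=\sum_{j\ge2}\int R_1\,\zeta_j\cdot\nabla W_j+O(\delta^2),\qquad \zeta_j=\omega_1+(-1)^j\omega_j .
\end{equation}

\emph{Step 2: the main term.} In the $j$th term of \eqref{q2}, replace $R_1$ by $-f'(W_j)Z_1$. By symmetry, the total error is at most
\[
C\int_\Omega\sum_{i\ne j}W_iW_j\big(r^{-m}+|f'(w)-f'(U)|+|f'(U)-f'(W_i)-f'(W_j)|\big).
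\]
The last absolute value is $O(S^\kappa)$ if $1\in\{i,j\}$, and $O(U^\kappa)$ otherwise. Also $\sum_{i\ne j}W_iW_j\le2US$. By \eqref{f} and \eqref{S}, the error is therefore at most
\[
C\int_\Omega\big(r^{-m}US+U^\kappa S|\phi|+US^{1+\kappa}\big)\le C\int_\Omega\Theta\,(\delta+|\phi|)\le C\delta^2,
\]
where we used $\|\phi\|_{L^2(\Omega)}\le C\delta$. After the replacement, the $j$th term is
\[
\int\partial_1W_1\ \zeta_j\cdot\nabla f(W_j)=-\omega_1\cdot D^2\Psi(x^j-x^1)\,\zeta_j .
\]
The terms with $j\ne2,k$ sum to $O(\delta^2)$ by \eqref{Psi} and \eqref{far}. For $j=2,k$, the vector $\zeta_j=\omega_1+\omega_j$ is orthogonal to $x^j-x^1$, so $D^2\Psi(x^j-x^1)\zeta_j=\Psi'(d)\zeta_j/d$. This proves \eqref{q}.

\emph{Step 3: conclusion.} Let $z=Z^-/\|Z^-\|$. By \eqref{q}, \eqref{Psi}, \eqref{err} and \eqref{Z},
\[
\langle Lz,z\rangle\ge k^{-m-\tau}=k^\tau\delta^2,\qquad\|Lz\|\le C\delta .
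\]
Write $\xi=tz+\eta$ with $\eta\perp z$. Lemma~\ref{lem:lin} and \eqref{holder} give $\|\eta\|\le C\|L\eta\|\le C(\|L\xi\|+\delta|t|)$. Therefore
\[
k^\tau\delta^2|t|\le|\langle L\xi,z\rangle|+|\langle\eta,Lz\rangle|\le C\|L\xi\|+C\delta^2|t| .
\]
The last term is absorbed on the left, and so $|t|+\|\eta\|\le Ck^{m+\tau}\|L\xi\|$.
\end{proof}

Combine Proposition~\ref{pro:red}, Lemma~\ref{lem:alt} and \eqref{Hs}. For $k=\ell$ or $k=2\ell$ and $r\in J$, the self-adjoint operator $PI''(w_r)$ is invertible on $H_s\cap Z^\perp$, and
\begin{equation}\label{inv}
\|(PI''(w_r))^{-1}\|\le k^{m+1}.
\end{equation}

\section{Proof of the main results}\label{sec4}

We apply Section~\ref{sec3} with $(K,k)=(K_1,\ell)$ and with $(K,k)=(K_2,2\ell)$. In this section a subscript $i=1,2$ indicates which of the two cases is meant, so that $r_1=r$ and $r_2=\rho$. We take $\delta=\ell^{-m/2-\tau}$ in both cases.

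\subsection{Solution of the modified system}

We use the Schauder--Tychonoff theorem: a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point. Let
\[
\mathcal C=\prod_{i=1,2}J_i\times\{\xi\in H_s:\|\xi\|\le e^{-\ell/2}\},
\]
with the weak topology on the balls. This set is convex, compact and metrizable. For $(r_1,\xi_1,r_2,\xi_2)\in\mathcal C$, put $u_i=w_{i,r_i}+\xi_i$ and define $\Phi_i\in H_s$ by
\[
\langle\Phi_i,\eta\rangle=\langle I_i'(u_i),\eta\rangle+\int h_i(x,u_1,u_2)\,\eta\qquad\text{for all }\eta\in H^1(\R^N).
\]
The system \eqref{mod} says that $\Phi_1=\Phi_2=0$. We now drop the index $i$ and write $L=I''(w_r)$. Since $0\le h_i\le\varepsilon$ and $\|\varepsilon\|_{L^2}\le Ce^{-\ell}$, \eqref{holder} gives
\begin{equation}\label{Phi}
\Phi=\lambda(r)Z+L\xi+\mathcal N,\qquad \|\mathcal N\|\le Ce^{-(1+\kappa)\ell/2}.
\end{equation}
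Let $\Pi$ be the nearest-point map from $\R$ onto $J$. Define $T$ on $\mathcal C$ by setting, in each of the two factors,
\[
(r,\xi)\longmapsto\Big(\Pi\big(r+\langle\Phi,Z\rangle\big),\ -(PL)^{-1}P\mathcal N\Big).
\]
By \eqref{inv} and \eqref{Phi}, $T$ maps $\mathcal C$ into itself for large $\ell$.

The map $T$ is continuous. Indeed, along a convergent sequence in $\mathcal C$ the functions $u_i$ converge weakly in $H^1$, hence strongly in $L^2_{\rm loc}$. Then $f(u_i)$ converges weakly in $L^2$, because $f$ is Lipschitz. Also $h_i(x,u_1,u_2)$ converges in $L^2$, by dominated convergence. So $\Phi$ converges weakly. Finally, $\lambda$, $Z$, $L$ and $(PL)^{-1}P$ depend continuously on $r$ in norm.

Hence $T$ has a fixed point. At this point $\xi\perp Z$ and $PL\xi=-P\mathcal N$, so $P\Phi=0$. By \eqref{Phi} and \eqref{Z},
\[
\langle\Phi,Z\rangle=\lambda(r)\|Z\|^2+O(\sqrt\ell\,e^{-\ell/2}).
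\]
This is positive if $r=r^-$ and negative if $r=r^+$. So the equation $r=\Pi(r+\langle\Phi,Z\rangle)$ forces $r$ to be interior to $J$, and then $\langle\Phi,Z\rangle=0$. Thus $\Phi_1=\Phi_2=0$. We have found a solution $(u_1,u_2)\in H_s\times H_s$ of \eqref{mod} with
\begin{equation}\label{close}
r_i\in\D_i,\qquad\|u_i-U_i\|\le C\sqrt\ell\,\delta .
\end{equation}

\subsection{Completion of the proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec42}

Both $f(u_i)$ and $h_i(x,u_1,u_2)$ vanish where $u_i\le0$. Testing \eqref{mod} with the negative part of $u_i$ gives $u_i\ge0$.

By \eqref{mod} and \eqref{err}, the difference $\varphi=u_i-U_i$ satisfies $|\Delta\varphi|\le C|\varphi|+C\delta$. The interior estimate \cite[Theorem 8.17]{GT} and \eqref{close} give
\begin{equation}\label{sup}
\|\varphi\|_{L^\infty}\le C(\|\varphi\|_{L^2}+\delta)\le C\sqrt\ell\,\delta\to0 .
\end{equation}
Hence $u_i<M$ and $f(u_i)=u_i^{p-1}$.

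By \eqref{S} and \eqref{sup}, there is $R$ independent of $\ell$ such that $u_i^{p-2}\le\frac12$ where $\varrho_i\ge R$. Since $h_i\ge0$ and $K_i\geq1$,
\begin{equation}\label{sub}
-\Delta u_i+\tfrac12u_i\le0\quad\text{in }\{\varrho_i>R\}.
\end{equation}
The sum of $Ce^{-|x-z|/2}$ over the vertices $z$ of the $i$th polygon is a supersolution of $-\Delta+\frac12$. For large $C$ it exceeds $u_i$ on $\{\varrho_i\le R\}$. The maximum principle gives
\begin{equation}\label{decay}
u_i\le C\ell\,e^{-\varrho_i/2}\quad\text{in }\R^N .
\end{equation}

Since $r_1/r_2\to\frac12$, we have $\varrho_1+\varrho_2\ge r_2-r_1\ge r_2/3$ and $\varrho_1\ge|x|-2r_2/3$. Combining these with weights $\frac34$ and $\frac14$ gives $\varrho_1+\varrho_2\ge(r_2+|x|)/12$. As $r_2\ge c\ell\ln\ell$, \eqref{g} and \eqref{decay} imply
\begin{equation}\label{cap}
g_i(u_1,u_2)\le C\ell^{2\sigma}e^{-\sigma(r_2+|x|)/24}\le\varepsilon(x)
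\end{equation}
for large $\ell$. So $h_i=g_i$ along the solution, and $(u_1,u_2)$ solves \eqref{sys2}. Together with \eqref{close} and \eqref{sup}, this proves Theorem~\ref{thm2}.

On the circle through the $i$th polygon, $u_i$ tends to $W(0)$ at the vertices and to $0$ halfway between them. So neither component is radial. The components are segregated: the distance between the polygons tends to infinity, and $u_1u_2\to0$ uniformly by \eqref{decay}. By (G2) and \eqref{cap}, $0\le G(u,v)\le u\,\partial_1G(u,v)\le C\varepsilon(x)$. By Lemma~\ref{lem:energy} and \eqref{close}, the energy of $(u,v)$ is
\[
\mu^{\frac2{2-p}}I_1(u_1)+\nu^{\frac2{2-p}}I_2(u_2)-\beta\int G(u,v)
=\ell\Big(\big(\mu^{\frac2{2-p}}+2\nu^{\frac2{2-p}}\big)A_0+o(1)\Big)\to\infty .
\]
This proves Theorem~\ref{thm1}.\qed

\subsection{The phenomenon of dead cores}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We treat $u_1$; the argument for $u_2$ is the same. Here constants may depend on $A$. Let $D=\{\varrho_2\le A\ln\ell+1\}$. By \eqref{decay}, $u_1\le e^{-\ell}$ in $D$.

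Put $\Lambda=\sup K_2$. Then $(-\Delta+\Lambda)u_2\ge u_2^{p-1}-e^{-\ell}$, and $u_2\ge c$ on each ball $B_1(y^j)$. Convolution with the Green function of $-\Delta+\Lambda$ gives $u_2\ge ce^{-C\varrho_2}-e^{-\ell}$. So $u_2\geq\ell^{-C}$ in $D$, and (G4) gives
\[
\Delta u_1\ge g_1(u_1,u_2)\ge\ell^{-C}u_1^{\sigma'}\quad\text{in }D .
\]
We use the classical dead-core barrier (compare \cite{PS}). Suppose that $\varrho_2(x_0)\le A\ln\ell$, and put $z=e^{-\ell}|x-x_0|^q$ with $q=2/(1-\sigma')$. Then
\[
\Delta z=q(q+N-2)e^{-(1-\sigma')\ell}z^{\sigma'}\le\ell^{-C}z^{\sigma'},
\]
and $u_1\le z$ on $\partial B_1(x_0)$. By comparison, $u_1(x_0)\le z(x_0)=0$.

Now let $N=2$. Consecutive vertices are $(m+o(1))\ln\ell$ apart. Applying the result with $A+m$ in place of $A$, we see that $u_1=0$ where $\big||x|-r_2\big|\le A\ln\ell$. By \eqref{sub} and the maximum principle, $u_1=0$ for $|x|>r_2$. In the same way $u_2$ vanishes where $\big||x|-r_1\big|\le A\ln\ell$, and then in the disc $|x|<r_1$.
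\end{proof}

\appendix
\section{Necessity of the term in $\ln\ln\ell$}\label{app}

Take $\mu=\nu=1$, $\beta=-1$, $G=|s_1s_2|^{3/2}$ and $K_1=K_2=K=1+(1+|x|^2)^{-m/2}$. These data satisfy (K) and (G1)--(G3).

\begin{pro}
Suppose that, along a sequence $\ell\to\infty$, \eqref{sys} has solutions $u=U_r+\varphi$, $v=V_\rho+\psi$, where $\varphi,\psi\in H_s$ tend to $0$ in $H^1$ and $2\pi r/\ell\sim\pi\rho/\ell\sim m\ln\ell$. Then
\[
\frac{2\pi r}\ell\ge m\ln\ell+\Big(m-\frac{N-3}2\Big)\ln\ln\ell-C .
\]
\end{pro}

If $m>(N-3)/2$, and so always when $N\le5$, this excludes the range $2\pi r/\ell\le m\ln(2\ell)$ printed in \cite{GZ}.

\begin{proof}
By Kato's inequality, $-\Delta|u|+|u|\le|u|^{p-2}|u|$. The coefficient $|u|^{p-2}$ is bounded in $L^q(B_1(x))$ for some $q>N/2$, uniformly in $x$ and $\ell$. Local boundedness of subsolutions \cite[Theorem 4.1]{HL} gives
\[
|u(x)|\le C\|u\|_{L^2(B_1(x))}\le Ce^{-\varrho_1(x)/2}+o(1).
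\]
Testing with $u_-$ gives $\|u_-\|_{H^1}^2\le\|u_-\|_{L^p}^p$. Since $\|u_-\|_{L^p}\to0$, the Sobolev inequality forces $u\ge0$. The same holds for $v$, and \eqref{decay} and \eqref{cap} follow as in Section~\ref{sec42}.

On $\partial\Omega$ the normal derivative of $u$ vanishes by symmetry, and the first component of the outer normal is $-\sin(\pi/\ell)$. Multiply the first equation by $\partial_1u$ and integrate over $\Omega$:
\[
\sin\frac\pi\ell\int_{\partial\Omega}\Big(|\nabla u|^2+Ku^2-\frac2pu^p\Big)=-\int_\Omega\partial_1K\,u^2+O(e^{-\ell})\le Cr^{-m-1}.
\]
Since $u$ is small on $\partial\Omega$, we get $\int_{\partial\Omega}u^2\le C\ell^{-m}(\ln\ell)^{-m-1}$.

On the other hand, $(-\Delta+1)u\ge u^{p-1}-Cr^{-m}$ by \eqref{decay} and \eqref{cap}. Convolution with the Green function gives $u\ge cW(\cdot-x^1)-Cr^{-m}$ on $\partial\Omega$. At the points of $\partial\Omega$ within distance $\sqrt d$ of $(x^1+x^2)/2$ we have $|x-x^1|\le d/2+1$, so $u\ge cd^{-(N-1)/2}e^{-d/2}$ there. Hence
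\[
\int_{\partial\Omega}u^2\ge cd^{-(N-1)/2}e^{-d}.
\]
Comparing the two bounds and using $2\pi r/\ell\ge d\sim m\ln\ell$ proves the claim.
\end{proof}

\end{document}
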